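\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pf}{\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Hagedorn growth in orbifolds of\\ lattice vertex operator algebras}
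\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the light spectrum of every sequence of holomorphic lattice
orbifolds with central charge tending to infinity has growth exponent at least
the Hagedorn value $2\pi$. The lattices, the finite groups of lifted isometries
and the discrete torsion are arbitrary.
\end{abstract}

\section{Introduction}

Holomorphic vertex operator algebras (VOAs) with large central charge and few
vectors of small weight are candidates for chiral duals of three-dimensional
gravity. For a sequence $V^1,V^2,\dots$ of holomorphic VOAs with central charges
tending to infinity, the light spectrum is recorded by
$$
  b_n=\limsup_{i\to\infty}\dim V^i_n\in\Z_{\geq 0}\cup\{\infty\}.
$$
Symmetric orbifolds have $b_n=e^{(2\pi+o(1))n}$ \cite{DMVV} \cite{Ke}. This is the
Hagedorn growth of a string theory, and $2\pi$ is also the exponent in the
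sparseness condition of \cite{HKS}. A local field theory in the bulk would give
subexponential growth. In support of their hypothesis of string universality,
Belin, Keller and Maloney argued in \cite{BKM} that permutation orbifolds always
have at least Hagedorn growth; see also \cite{HR}. Permutation orbifolds with
faster growth are studied in \cite{KM} and \cite{GK3}.

Orbifolds of lattice VOAs form a natural class in which to look for slower
growth, since a finite group of isometries need not permute any tensor factors.
Gem\"unden and Keller used them in \cite{GK1} \cite{GK2} to construct holomorphic
VOAs of central charge $48$ and $72$ with very few light states. To our knowledge
it has remained open whether a sequence of lattice orbifolds can stay below
Hagedorn growth. In this paper we show that it cannot.

By a lattice orbifold we mean a holomorphic VOA which contains $V_L^G$ as a
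conformal subalgebra, where $L$ is a positive definite even unimodular lattice
and $G$ is a finite group of lifts of isometries of $L$. We prove that every
sequence of lattice orbifolds with central charges tending to infinity satisfies
$$
  \limsup_{n\to\infty}\frac{\log b_n}{n}\geq 2\pi
$$
(Theorem \ref{main}). No relation between the members of the sequence is
assumed, and the symmetric orbifolds show that the constant is best possible.
We make no claim about holomorphic VOAs outside this class.

Our main tool is an inequality which bounds the length of the restriction of a
representation to a subgroup in terms of the number of double cosets. Combined
with the classification of finite simple groups, it shows that if $V_L^G$ has at
most exponential growth, then $G$ contains elements $g$ of large prime order
which move only a small part of $L$. The $g$-twisted sectors then supply the
required states, as the long cycles do in \cite{DMVV} \cite{Ke} \cite{BKM}.
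The difficulty at this point is that only the invariants of the centralizer of
$g$ survive, and the action of this very large group depends on the discrete
torsion. We control it with a simple current extension of $V_L^{\langle g\rangle}$.

The group theory owes several ideas to earlier work. The reduction of primitive
linear groups with small moments follows the pattern of \cite{GT}. Primitive
permutation groups with few orbits on tuples are classified in \cite{KLM}, and
the forests of Section 2.3 resemble the structures of slow growth in \cite{Br}.

The plan of the paper is the following. Section 2 treats finite linear groups
and does not involve VOAs. In Section 3 we estimate the twisted sectors and prove
the main theorem. As an application, we show that the growth is faster than any
exponential unless the groups have large alternating composition factors.

\section{Finite linear groups with few invariants}

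In this section all groups are finite, and all modules are finite-dimensional
over $\C$. Groups, sets and modules are terms of sequences indexed by
$i=1,2,\dots$, and the index is suppressed. The words ``constant'' and ``bounded''
refer to the dependence on $i$, and assertions are meant for all sufficiently
large $i$. Our hypotheses pass to subsequences. So, given a bounded number of
positive integers depending on $i$, we may assume that each of them is constant
or tends to infinity.

We write $\Delta_m$ for the deleted permutation module of $S_m$, of dimension
$m-1$. We often use Jordan's theorem: a finite subgroup of $\GL_d(\C)$ has an
abelian normal subgroup of index at most a number $J(d)$ depending only on $d$.

\subsection{Tame sequences}

For a $G$-module $E$ set
$$
  m_k=\dim\End_G(E^{\otimes k}),\qquad u_k=\dim\End_G(\End(\Sym^kE)).
$$
These are the averages over $G$ of $|\chi_E|^{2k}$ and $|\chi_{\Sym^kE}|^4$.
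They depend only on the image $\bar G$ of $G$ in $\PGL(E)$. Thus they are also
defined for projective representations, which we lift to finite linear groups
when convenient.

\begin{df}
The sequence $(G,E)$ is {\it tame} if each $m_k$ is bounded, and there is a
constant $C$ such that for each $k\geq1$ we have $u_k\leq C^{2k}$ for all large $i$.
\end{df}

\begin{lem}\label{inherit}
Tameness is preserved when we pass to\\
(i) a finite overgroup of $\bar G$ in $\PGL(E)$, or a subgroup of bounded index;\\
(ii) a submodule of $E$;\\
(iii) a factor $E'$ of a decomposition $E=E'\otimes E''$ of projective representations;\\
(iv) a pair $(K,E')$ with $E=\Ind_K^GE'$.
\end{lem}

\pf
An overgroup has fewer invariants. Passing to a subgroup of index $t$ multiplies
the average of a non-negative function by at most $t$. This gives (i).
In (ii) and (iii), $\End(E'^{\otimes k})$ and $\End(\Sym^kE')$ embed in
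$\End(E^{\otimes k})$ and $\End(\Sym^kE)$ as $G$-modules; for (iii) note that
$\Sym^kE'\otimes\Sym^kE''$ is a summand of $\Sym^kE$.
In (iv), the modules induced from $\End(E'^{\otimes k})$ and $\End(\Sym^kE')$
embed in the same two modules.
\qed

For a subgroup $H$ of $G$, let $Q(H)$ be the number of irreducible summands of
$E|_H$, counted with multiplicity, and put $D(H)=|H\backslash G/H|$.
The whole section rests on the next inequality.

\begin{lem}\label{key}
Let $(G,E)$ be tame and fix $k\geq 1$. For all large $i$, every subgroup $H$ satisfies
$Q(H)\leq Ck\,D(H)^{1/2k}$.
\end{lem}

\pf
A decomposition of $E|_H$ into $Q$ summands splits $\Sym^kE$ into
$\binom{Q+k-1}{k}\geq(Q/k)^k$ non-zero $H$-submodules.
By Frobenius reciprocity and the Cauchy--Schwarz inequality,
$$
  (Q/k)^k\leq\dim\End_H(\Sym^kE)
  =\langle\chi_{\End(\Sym^kE)},\Ind_H^G1\rangle\leq u_k^{1/2}D(H)^{1/2}.
$$
The assertion follows on taking $k$-th roots.
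\qed

\begin{cor}\label{forbid}
For a tame sequence, none of the following holds with positive constants $a$, $A$.\\
(a) $\dim E\to\infty$ and $|\bar G|\leq(\dim E)^A$.\\
(b) There are numbers $q=q_i\geq2$ such that, for each large $j$ and all large $i$,
some subgroup $H$ has $Q(H)\geq q^{aj}$ and $D(H)\leq q^{Aj^2}$.\\
(c) For each large $j$ and all large $i$, some subgroup $H$ has $Q(H)\geq aj^2$
and $D(H)\leq j^{Aj}$.
\end{cor}

\pf
Case (a) contradicts $m_k\geq(\dim E)^{2k}/|\bar G|$.
In (b), Lemma \ref{key} with $k=\lceil Aj/a\rceil$ gives $2^{aj/2}\leq Ck$.
In (c), $k=\lceil Aj\log j\rceil$ gives $aj^2\leq2Ck$. Both fail for large $j$.
\qed

\begin{cor}\label{grid}
If $m,m'\to\infty$, then $(S_m\times S_{m'},\Delta_m\otimes\Delta_{m'})$ is not tame.
\end{cor}

\pf
The double cosets of $S_{m-j}$ in $S_m$ are described by partial matchings
between two $j$-element sets, so there are at most $(j+1)^j$ of them.
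Hence $H=S_{m-j}\times S_{m'-j}$ has $Q(H)=(j+1)^2$ and $D(H)\leq(j+1)^{2j}$,
which is case (c).
\qed

\subsection{Primitive groups}

\begin{lem}\label{simple}
Let $(G,E)$ be tame with $G\subset\GL(E)$. Suppose that $\bar G$ is almost simple
with socle $S$, and that $|S|\to\infty$. Let $\tilde S$ be the derived group of the
preimage of $S$. Then $S$ is an alternating group $A_m$, and each irreducible
constituent of $E|_{\tilde S}$ is trivial or $\Delta_m$.
\end{lem}

\pf
We use the classification of finite simple groups and the lower bounds of
Landazuri and Seitz \cite{LS} for the degrees of non-trivial projective
representations of groups of Lie type. By Jordan's theorem $\dim E\to\infty$.
If $S$ is of Lie type of bounded rank, those bounds show that $|\Aut(S)|$ is at
most a fixed power of $\dim E$, contrary to Corollary \ref{forbid}(a).

In the remaining cases we choose commuting subgroups $\bar P,\bar H$ of $S$ with
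$\bar P$ quasi-simple. Let $H$ be the preimage of $\bar H$, and $P$ the derived
group of the preimage of $\bar P$. As $P$ is perfect and $[P,H]$ consists of
scalars, $P$ commutes with $H$. So $P$ acts on the multiplicity spaces of $E|_H$, and
\begin{equation}\label{mult}
  Q(H)\geq\dim\rho\quad\text{for every irreducible constituent $\rho$ of $E|_P$.}
\end{equation}

Suppose that $S$ is classical, with natural module over $\F_q$ of dimension
tending to infinity. Write this module as $Y\oplus Y'$ with $\dim Y=2j$. If there
is a form, take $Y$ to be a sum of hyperbolic planes and $Y'=Y^\perp$. Let $\bar P$
and $\bar H$ be the images of the quasi-simple classical groups on $Y$ and $Y'$.
By \cite{LS} and \eqref{mult}, $Q(H)\geq q^{aj}$ for large $j$, with an absolute
constant $a>0$.
By Witt's theorem, the orbit of a $4j$-tuple of vectors under the full isometry
group is determined by its linear relations and the values of the form.
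In the linear case the same holds for tuples of vectors and covectors, with the
pairings in place of the form. Thus the full isometry group of $Y'$ has
$q^{O(j^2)}$ double cosets in that of $Y\oplus Y'$. Passing to the quasi-simple
groups costs a factor $q^{O(1)}$.
A coset $xS$ in $\bar G$ contains
$\langle\Ind_{\bar H}^S1,\Ind_{\bar H^x}^S1\rangle\leq|\bar H\backslash S/\bar H|$
double cosets of $\bar H$, and $|\Out(S)|\leq q^{O(1)}$.
Hence $D(H)\leq q^{O(j^2)}$, contrary to Corollary \ref{forbid}(b).

So $S=A_m$. Take $\bar P=A_j$ and $\bar H=A_{m-j}$, so that $D(H)\leq4(j+1)^j$.
Let $\rho$ be a constituent of $E|_{\tilde S}$ other than $1$ and $\Delta_m$.
If $\rho$ is a spin module, so are the constituents of $\rho|_P$, and by Schur's
theory their degrees are at least $2^{\lfloor(j-2)/2\rfloor}$.
Otherwise $\rho$ lies in the Specht module of a partition $\lambda$, and after
transposing $\lambda$ we have $\sqrt m\leq\lambda_1\leq m-2$.
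For $m\geq j^2$ the diagram of $\lambda$ contains $(j-2,2)$ or $(j-2,1,1)$.
For $j\geq6$ the corresponding Specht module is irreducible under $A_j$, of degree
at least $j(j-3)/2$. It occurs in $\rho|_P$ by the branching rule. This remains
true if $\lambda$ is self-conjugate, since a transposition in $S_j$ exchanges the
two $A_m$-constituents. In all cases \eqref{mult} contradicts Corollary \ref{forbid}(c).
\qed

We call a sequence of $G$-sets $\Omega$ {\it tame} if there is a constant $C$ such
that, for each $k$ and all large $i$, the number $o_k$ of orbits on $k$-element
multisets is at most $C^k$. There are then at most $k!\,C^k$ orbits on $k$-tuples.
Since $u_k\leq4^{4k}o_{4k}$ for the permutation module, $(G,\C[\Omega])$ is tame.

\begin{lem}\label{primperm}
If $\Omega$ is a tame primitive $G$-set and $|\Omega|\to\infty$, then the image of
$G$ contains $\Alt(\Omega)$.
\end{lem}

\pf
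Assume that $G$ is faithful. The O'Nan--Scott theorem \cite{LPS} leaves four cases.

Let $G\subset\mathrm{AGL}_r(p)$ and $\Omega=\F_p^r$. By Lemma \ref{inherit} we may
take $G=\mathrm{AGL}_r(p)$. Bounded $r$ is excluded by Corollary \ref{forbid}(a).
If $r\to\infty$, the pointwise stabilizer $H$ of a $j$-dimensional subspace has
$Q(H)\geq p^j$ and $D(H)\leq p^{O(j^2)}$, contrary to (b).

Let $G\subset S_m\wr S_s$ in the product action, with $s\geq2$. There are at least
$s$ orbits on pairs, so $s$ is bounded and $m\to\infty$.
Lemma \ref{inherit} now contradicts Corollary \ref{grid}.

Let $G\subset T^s.(\Out(T)\times S_s)$ act on the cosets of the diagonal in $T^s$,
where $T$ is non-abelian simple and $s\geq2$. The point stabilizer preserves the
pattern of equalities among coordinates up to permutation, so it has at least
$\lfloor s/2\rfloor$ orbits. Thus $s$ is bounded, and $|G|\leq s!\,|\Omega|^3$
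contradicts (a).

Therefore $G$ is almost simple. By Lemma \ref{simple} its socle is $A_m$, with
permutation character $1+a\chi_{\Delta_m}$ for some $a\geq1$. Evaluating at a
derangement gives $a=1$. Hence $|\Omega|=m$.
\qed

\begin{lem}\label{primlin}
Let $(G,E)$ be tame, with $E$ irreducible and primitive, and $\dim E\to\infty$.
Then there are a homomorphism $G\to S_m$ whose image contains $A_m$ and a
$G$-module $E_0$ of bounded dimension such that $E\simeq E_0\otimes\Delta_m$.
\end{lem}

\pf
Write $E$ as a tensor product of the largest possible number $s$ of projective
representations of degree at least $2$. The partial flips of $E\otimes E$ give
$2^s\leq m_2$, so $s$ is bounded. Let $E'$ be a factor whose dimension tends to
infinity, and lift the image of $G$ to a finite group $G'\subset\GL(E')$ with
center $Z$. The pair $(G',E')$ is tame, primitive and tensor indecomposable.
By Clifford theory, every non-central normal subgroup of $G'$ is irreducible.
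Let $N/Z$ be a minimal normal subgroup of $G'/Z$.

Suppose that $N/Z$ is an elementary abelian $p$-group. Its commutator pairing is
non-degenerate, so $E'=(\C^p)^{\otimes r}$ and $N/Z$ is the image of the Pauli
group. We may replace $G'/Z$ by the normalizer $p^{2r}.\mathrm{Sp}_{2r}(p)$ of
$N/Z$ in $\PGL(E')$. Bounded $r$ is excluded by Corollary \ref{forbid}(a).
If $r\to\infty$, let $H$ be the centralizer of the $2j$ standard Pauli generators
of the first $j$ tensor factors. Then $Q(H)\geq p^j$. By Witt's theorem there are
$p^{O(j^2)}$ orbits on $4j$-tuples of elements of the Pauli group, so
$D(H)\leq p^{O(j^2)}$. This contradicts (b).

Hence $N/Z=S^t$ with $S$ non-abelian simple, and $E'$ is a tensor product of $t$
irreducible projective representations of $S$, permuted by $G'$. Sums of partial
flips give $t\leq m_2(G',E')$, so $t$ is bounded. A subgroup of bounded index
preserves each factor and has almost simple projective image on it.
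By Lemmas \ref{inherit} and \ref{simple}, each factor is $\Delta_m$, with
projective image $A_m$ or $S_m$. By Corollary \ref{grid}, only one such factor
occurs in the whole of $E$. So $E=E_0\otimes\Delta_m$ projectively, with $\dim E_0$
bounded. Since $E$ and $\Delta_m$ are linear representations, so is $E_0$.
\qed

\subsection{Elements with small support}

\begin{thm}\label{small}
Let $G\subset\GL_c(\Q)$ with $c\to\infty$, and suppose that $(G,E)$ is tame for
$E=\C^c$. After passing to a subsequence, $G$ has a composition factor $A_m$ with
$m\to\infty$, and there is a constant $d_0$ with the following property.
For each sufficiently large prime $\ell$ and all large $i$, there are $g,y\in G$
such that\\
(i) $g$ has order $\ell$, and $g-1$ has rank $d(\ell-1)$ with $1\leq d\leq d_0$;\\
(ii) $ygy^{-1}=g^r$ with $r\not\equiv1\pmod\ell$;\\
(iii) $y$ acts trivially on the fixed space $E^g$.
\end{thm}

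\pf
{\it Step 1: a forest.}
The number of irreducible summands of $E$ is at most $m_1$. Write each summand as
$\Ind_K^GE'$ with $E'$ primitive, and choose an unrefinable chain
$G=K_0>\dots>K_s=K$. The cosets of the $K_t$, ordered by inclusion, form a rooted
tree. The projections onto the translates of $E'$ embed $\C[G/K]$ in $\End(E)$, so
$G$ has at most $m_2$ orbits on pairs in $G/K$. Thus $s$ is bounded.
If $\dim E'\to\infty$, then $E'=E_0\otimes\Delta_n$ by Lemmas \ref{inherit} and
\ref{primlin}. In this case we enlarge $E'$ to $E_0\otimes\C^n$ and attach $n$
children to each coset of $K$, one for each coordinate.

We obtain a $G$-forest with boundedly many roots and bounded depth, in which each
level of each tree is an orbit. If $\Omega$ is its set of leaves, we also obtain a
$G$-module
$$
  \tilde E=\bigoplus_{\omega\in\Omega}E_\omega\supset E,\qquad
  xE_\omega=E_{x\omega}\quad(x\in G),
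$$
with $\dim E_\omega$ bounded.

We claim that $\Omega$ is tame. Take an invariant inner product on $\tilde E$ and
put $q_\omega(v)=\|v_\omega\|^2$ for $v\in E$. These functions are algebraically
independent. Indeed, it suffices to check this on each $E'$. On
$E_0\otimes\Delta_n=\{(v_1,\dots,v_n)\mid\sum v_a=0\}$ it holds because the side
lengths of plane $n$-gons fill a set with non-empty interior for $n\geq3$.
The monomials of degree $k$ in the $q_\omega$ are polynomials of bidegree $(k,k)$ on
$E$, so they span a copy of $\Sym^k\C[\Omega]$ in $\End(\Sym^kE)$.
Thus $o_k\leq u_k^{1/2}$, as claimed.

Call a vertex {\it large} if its number of children tends to infinity. The other
vertices have boundedly many children. For a large vertex $v$,
\begin{equation}\label{giant}
  \text{$G_v$ induces the alternating or symmetric group on the children of $v$.}
\end{equation}
For the added levels this is part of Lemma \ref{primlin}. For the others it follows
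from Lemma \ref{primperm}: the orbits of $G_v$ on multisets of children inject into
the orbits of $G$ on multisets of their level, which is a quotient of an orbit in $\Omega$.

{\it Step 2: a subnormal subgroup.}
Call a group {\it small} if its non-abelian simple sections have order at most
$J$. We choose the constant $J$ so that the finite subgroups of each
$\GL(E_\omega)$ are small, and so are the symmetric groups on the children of
non-large vertices. Smallness passes to subgroups, quotients and extensions.

List the orbits $O_1,\dots,O_t$ of non-leaf vertices so that parents precede
children. Let $N_s$ be the kernel of the action of $G$ on the children of
$O_1\cup\dots\cup O_s$, with $N_0=G$. Then $N_{s-1}$ fixes every vertex of $O_s$.
Choose the greatest $s$ such that $O_s$ is large and $N_{s-1}\neq N_s$.
Such an $s$ exists. Indeed, some orbit is large because $c\to\infty$, and for the
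first large orbit the group $N_{s-1}$ has bounded index, so \eqref{giant} applies.
By the choice of $s$, the group $N=N_s$ is small.

Let $m$ be the number of children of a vertex in $O_s$. By \eqref{giant} and
normality, the derived group of $N_{s-1}/N$ is a subdirect product of copies of
$A_m$, hence a direct product of copies of $A_m$. Fix $v_0\in O_s$. Exactly one of
these direct factors acts non-trivially on the children of $v_0$; let $B_1$ be its
preimage in $G$. Let $B$ be the smallest normal subgroup of $B_1$ such that $B_1/B$
has no composition factor $A_m$, and put $R=B\cap N$.
Then $B$ is subnormal in $G$ and normalized by $G_{v_0}$, and $B/R=A_m$.
Applying the same construction to $B$ gives a characteristic subgroup, which must
be $B$ itself. Therefore
\begin{equation}\label{top}
  \text{every non-trivial quotient of $B$ has a composition factor $A_m$.}
\end{equation}
We call the children of $v_0$ {\it letters} and number them $1,\dots,m$.

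{\it Step 3: the support of $B$.}
We claim that for each vertex $v$, the image of $B_v$ in $A_m$ is the pointwise
stabilizer of a set $\sigma(v)$ of letters, of size at most the depth of $v$.
For a root, $\sigma(v)=\emptyset$. Assume the claim for $v$, and let $w$ be a child
of $v$. If $v$ is not large, $B_w$ has bounded index in $B_v$, so it has the same
image. If $v$ is large, then $B_v$ is subnormal in $G_v$, so by \eqref{giant} its
image on the children is trivial or contains the alternating group. In both cases
the small normal subgroup $R_v$ acts trivially on the children. In the first case
$\sigma(w)=\sigma(v)$. In the second case the action is the natural one of
$B_v/R_v=A_{m-|\sigma(v)|}$, and $\sigma(w)$ is $\sigma(v)$ with one letter added.
This proves the claim.

The argument also shows that the orbits of $R$ on $\Omega$ have bounded size.
Note that $\sigma(xv)=x\sigma(v)$ for $x\in G_{v_0}$, and that $B\subset G_{v_0}$.

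Choose leaves below the letters $1,\dots,j$, and $j$ further leaves
$\omega_1,\dots,\omega_j$. Let $H\subset G_{v_0}$ be the stabilizer in $G$ of all
these leaves. Since $\Omega$ is tame, $D(H)\leq(4j)!\,C^{4j}$.
We apply Corollary \ref{forbid}(c) to $(G,\C[\Omega])$, for which $Q(H)$ is at least
the number of $H$-orbits on $\Omega$.
If some leaf has $|\sigma(\omega)|=n\geq2$, then every $n$-subset of
$\{1,\dots,j\}$ is a value of $\sigma$ on $\Omega$. As $n$ is bounded, this gives
$Q(H)\geq\binom{j}{2}$ for large $j$, which is impossible.
If the number of $B$-orbits of leaves with $|\sigma|=1$ is unbounded, take
$\omega_1,\dots,\omega_j$ in distinct such orbits. Then the $j^2$ sets
$\{\omega\in B\omega_b\mid\sigma(\omega)=\{a\}\}$, $1\leq a,b\leq j$, are non-empty,
disjoint and $H$-stable, which is again impossible.

A $B$-orbit meets $\{\omega\mid\sigma(\omega)=\{a\}\}$ in at most one $R$-orbit. Hence
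$$
  U_a=\bigoplus_{\sigma(\omega)=\{a\}}E_\omega\qquad(1\leq a\leq m)
$$
has bounded dimension, which we may take to be a constant $d_0$.
If $\sigma(\omega)=\emptyset$, then $B\omega=R\omega$ is bounded, so by \eqref{top}
the group $B$ fixes $\omega$ and acts trivially on $E_\omega$. Thus
$\tilde E=U_0\oplus U_1\oplus\dots\oplus U_m$, where $B$ is trivial on $U_0$ and
permutes the other summands through $A_m$.

{\it Step 4: the elements $g$ and $y$.}
Fix $n_0\geq5$ with $n_0!/2>J(d_0)$. For a set $I$ of at least $n_0$ letters, let
$B(I)$ be the group of elements of $B$ acting trivially on all $U_a$ with
$a\notin I$. It is the kernel of a homomorphism from the preimage of $\Alt(I)$ to a
product of groups $\GL_{d_0}(\C)$. By Jordan's theorem the image has no quotient
$\Alt(I)$. So $B(I)$ maps onto $\Alt(I)$.

Let $e$ be the least common multiple of the orders of the roots of unity of degree
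at most $2d_0$ over $\Q$. Suppose that $|I|\leq m-n_0$, and that $x\in B(I)$ fixes
a letter $a\in I$. We claim that
\begin{equation}\label{exponent}
  x^e\text{ acts trivially on }U_a.
\end{equation}
Take $I'$ of size $n_0$ with $I\cap I'=\{a\}$, and $x'\in B(I')$ with
$x'a=b\neq a$. The element $z=x^{-1}x'xx'^{-1}$ acts as $x^{-1}$ on $U_a$, and
trivially on all summands other than $U_a$ and $U_b$. On $E$ it is a rational
matrix with at most $2d_0$ eigenvalues different from $1$. So $z^e=1$ in $G$, and
\eqref{exponent} follows.

Now let $\ell>\max(n_0,2e+1)$ be a prime, let $m\geq\ell+n_0$, and take $|I|=\ell$.
By \eqref{exponent}, the kernel of $B(I)\to\Alt(I)$ has exponent dividing $e$.
So a Sylow $\ell$-subgroup $\langle g\rangle$ of $B(I)$ has order $\ell$, and $g$
permutes the $U_a$, $a\in I$, cyclically. As $g$ is rational on $E$, (i) holds.
By the Frattini argument, some $y_0\in B(I)$ normalizes $\langle g\rangle$ and
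induces on it an automorphism of order $(\ell-1)/2$. Its image in $\Alt(I)$ is an
affine map of $\F_\ell$ which is not a translation, so it fixes a letter $a\in I$.
Put $y=y_0^e$. Then (ii) holds because $(\ell-1)/2>e$.
The element $y$ preserves the $g$-fixed subspace of $\bigoplus_{b\in I}U_b$, and a
vector of this subspace is determined by its component in $U_a$.
Hence \eqref{exponent} gives (iii).
\qed

\section{Light spectra of lattice orbifolds}

We now turn the elements of Theorem \ref{small} into vectors of small weight.
A VOA is called holomorphic if it is simple, of CFT-type, rational and
$C_2$-cofinite, and is its own unique irreducible module. A holomorphic VOA $W$ has
a unique irreducible $g$-twisted module $W(g)$ for each automorphism $g$ of finite
order \cite{DLM}.

\subsection{Lattice orbifolds}

Let $L$ be a positive definite even unimodular lattice and
$\h=\C\otimes L\subset(V_L)_1$. The stabilizer $\Aut(V_L,\h)$ of $\h$ is the group
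of all lifts of isometries. It is an extension of $O(L)$ by $\Hom(L,\C^\times)$,
and it is all of $\Aut(V_L)$ if $L$ has no roots.

\begin{df}
A {\it lattice orbifold} is a holomorphic VOA which contains $V_L^G$ as a conformal
subalgebra for some such $L$ and some finite subgroup $G$ of $\Aut(V_L,\h)$.
\end{df}

The next proposition collects what we need from orbifold theory (cf.\ \cite{EG}).

\begin{prop}\label{orbifold}
Let $V$ be a lattice orbifold. Choose $W=V_L$ and $G$ as in the definition with
$|G|$ minimal. Then $G$ acts faithfully on $\h$. Moreover, the action of $G$ on $W$
extends to a linear action $\phi$ on $\V=\bigoplus_{g\in G}W(g)$ such that\\
(1) $\phi(x)W(g)=W(xgx^{-1})$ and $\phi(x)Y(w,z)=Y(xw,z)\phi(x)$ for $w\in W$;\\
(2) $\phi(g)$ acts on $W(g)$ as $\exp(\pm2\pi\sqrt{-1}L(0))$;\\
(3) $V\simeq\V^G$ as $W^G$-modules;\\
(4) for each abelian subgroup $B$, the $W^B$-module $V_B=\bigoplus_{b\in B}W(b)^B$ is
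a $B$-graded holomorphic VOA extending $W^B$, on which $\phi(N_G(B))$ acts by
automorphisms.
\end{prop}

\pf
The VOA $W^G$ is rational and $C_2$-cofinite by \cite{R}. Its module category
$\mathcal C$ is braided equivalent to the center $\mathcal Z(\mathrm{Vec}_G^\alpha)$
for a $3$-cocycle $\alpha$, and $W$ corresponds to the function algebra $\C^G$, with
$G$ acting by right translations (\cite{DNR}; see \cite[Section 3]{DRW}).
Modules for this algebra in $\mathcal C$ are direct sums of twisted $W$-modules
\cite{Mc}. Holomorphic extensions of $W^G$ correspond to Lagrangian algebras, that
is, connected commutative separable algebras of dimension $|G|$
(\cite{HKL}; see \cite{EG} \cite{DRW}).

By \cite{DS}, a Lagrangian algebra is given by a subgroup $H$ and a trivialization
of $\alpha|_H$, and it contains $\C^{G/H}$. So $V\supset W^H$, and $H=G$ by
minimality. Using the trivialization, we identify $\mathcal C$ with the category of
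$G$-graded $G$-modules, and $V$ with the group algebra $\C[G]=\bigoplus_a\C u_a$
under conjugation.

Let $\V$ be the algebra $W\boxtimes V=\C^G\otimes\C[G]$, and let $\phi$ be the action
of $G$ on the first factor. The span of the vectors $\delta_x\otimes u_{xgx^{-1}}$,
$x\in G$, is the simple $W$-module $W(g)$; the opposite convention for twisted
modules only replaces $g$ by $g^{-1}$. Then (1) and (3) are clear. The twist acts on
the component of degree $a$ as the element $a$, which gives (2).
The subalgebra $V_B$ consists of the functions $f$ on $G/B$ with
$f(xB)\in\C[xBx^{-1}]$. It is the Lagrangian algebra attached to $B$, and it is
stable under $\phi(N_G(B))$. This gives (4).

Finally, let $B=G\cap\Hom(L,\C^\times)$ be the kernel of the action on $\h$.
Then $W^B=V_{L_0}$ for a sublattice $L_0$ of finite index. The holomorphic extension
$V_B$ of $V_{L_0}$ is a simple current extension, hence a lattice VOA $V_{L'}$ with
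the same $\h$ \cite{DM}. The group $G/B$ acts on $V_{L'}$ and preserves $\h$, and its
fixed points form a conformal subalgebra of $\V^G=V$. By minimality, $B=1$.
\qed

\subsection{Twisted sectors}

We keep the notation of Proposition \ref{orbifold}. In this subsection $\ell$ is an
odd prime with $\ell>d_0$, and $g,y\in G$ satisfy (i)--(iii) of Theorem \ref{small}
for $E=\h$. Put $\m=(\h^g)^\perp$ and $M=L\cap\m$.

Both $g$ and $y$ act on $e^\lambda$, $\lambda\in L^g$, by scalars. So
$g^{r-1}=ygy^{-1}g^{-1}$ fixes these vectors, and hence so does $g$.
Thus $g$ differs from a standard lift of its image in $O(L)$ by a character of
$L/L^g\simeq(1-g)L$. This character of $(1-g)L$ extends to $L$, so $g$ is conjugate
to the standard lift under $\Hom(L,\C^\times)$.
The construction of \cite{Le} \cite{DL2} therefore describes
$$
  F(g)=\{v\in W(g)\mid a(n)v=0\text{ for all }a\in\h^g,\ n\geq0\}
$$
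as follows:
\begin{equation}\label{fock}
  F(g)=\Sym\Bigl(\bigoplus_{n>0,\ \ell\nmid n}P_n\Bigr)\otimes X.
\end{equation}
Here $P_n$ is the $d$-dimensional space of modes $a(-n/\ell)$, with $a$ in the
appropriate eigenspace of $g$. The space $X\neq0$ is the top level of $W(g)$, and
its weight is
\begin{equation}\label{rho}
  \frac{d}{4\ell^2}\sum_{j=1}^{\ell-1}j(\ell-j)=\frac{d(\ell^2-1)}{24\ell}<\frac{d\ell}{24}.
\end{equation}
The zero modes $o(e^\lambda)$, $\lambda\in M$, are invertible on $X$, and together
they act irreducibly on it. The same holds for all $g^j\neq1$.

Let $Z=C_G(g)$, and let $Z_0$ be the kernel of its action on $\m$.
By Proposition \ref{orbifold}(1), $Z$ acts diagonally on the two factors of
\eqref{fock}, and $Z_0$ acts trivially on the first. The following lemma shows that
no choice of discrete torsion can remove $F(g)$.

\begin{lem}\label{survive}
$X^{Z_0}\neq0$.
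\end{lem}

\pf
An element $x\in Z_0$ acts on the subalgebra $V_M$ of $W$ through a character
$\chi_x$ of $M$, and $\phi(x)o(e^\lambda)=\chi_x(\lambda)o(e^\lambda)\phi(x)$.
If $\chi_x\neq1$, then $\phi(x)$ has trace zero on $X$. So it suffices to prove that
$\phi(x)=1$ on $X$ when $\chi_x=1$.

In that case, by Schur's lemma, $\phi(x)$ is a scalar $\epsilon_j$ on $F(g^j)$ for
each $j\not\equiv0$. Put $B=\langle g\rangle$ and consider the simple current
extension $V_B$ of $W^B$. The commutant of $\h^g$ in $V_B$ is a graded subalgebra
$T=\bigoplus_{j\in\Z/\ell\Z}T^j$, with $T^0=V_M^B$ and $T^j=F(g^j)^B$ for
$j\not\equiv0$. By Proposition \ref{orbifold}(2), the weights of $F(g^j)$ lie in
$\frac1\ell\Z$, and $T^j$ is its part of integral weight. So $T^j\neq0$ by \eqref{fock}.

The automorphism $\phi(x)$ acts on $T^j$ as $\epsilon_j$, where $\epsilon_0=1$.
In a simple VOA we have $Y(u,z)v\neq0$ for all non-zero $u,v$
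\cite[Proposition 11.9]{DL1}. Hence $j\mapsto\epsilon_j$ is a character of $\Z/\ell\Z$.
On the other hand, $x$ and $y$ preserve $\h=\h^g\oplus\m$, with $x$ trivial on $\m$
and $y$ trivial on $\h^g$. As $G$ is faithful on $\h$, they commute.
Since $\phi(y)F(g)=F(g^r)$, we get $\epsilon_1=\epsilon_r=\epsilon_1^r$.
As $r\not\equiv1$, it follows that $\epsilon_1=1$.
\qed

\begin{lem}\label{regular}
There is an integer $\kappa$ depending only on $d_0$ such that
$\bigoplus_{k\leq\kappa\ell}\Sym^kP_1$ contains the regular representation of
$\Gamma=Z/Z_0$.
\end{lem}

\pf
The group $\Gamma$ acts faithfully and rationally on $\m$, and the eigenspaces of $g$
in $\m$ are Galois conjugate. So $\Gamma$ acts faithfully on $P_1$, by matrices over
the $\ell$-th cyclotomic field. Its eigenvalues have degree at most $d_0<\ell$ over
that field. Hence the exponent of $\Gamma$ divides $e\ell$, with $e$ as in the proof
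of Theorem \ref{small}.

Choose a basis of $P_1$ which diagonalizes an abelian subgroup of index at most
$J(d_0)$, and regard it as a system of coordinates on $P_1^*$. On a free orbit of
$\Gamma$ in $P_1^*$, each coordinate takes at most $J(d_0)e\ell$ values.
By Lagrange interpolation, every function on the orbit is the restriction of a
polynomial of degree at most $d_0J(d_0)e\ell$. So we can take $\kappa=d_0J(d_0)e$.
\qed

\begin{prop}\label{count}
For each $\beta<2\pi$ there is an $\ell_0$ depending only on $\beta$ and $d_0$ such
that, if $\ell\geq\ell_0$, then
$$
  \sum_{n\leq d\ell/12+\kappa}\dim V_n\geq e^{\beta d\ell/12}.
$$
\end{prop}

\pf
Summation over $G/Z$ embeds $F(g)^Z$ in $\V^G=V$, preserving weights.
Let $Y$ be the part of $\Sym(\bigoplus_{n\geq2,\,\ell\nmid n}P_n)$ of weight at most
$d\ell/24$. By \eqref{rho}, the $\Gamma$-module
$$
  \Bigl(\bigoplus_{k\leq\kappa\ell}\Sym^kP_1\Bigr)\otimes Y\otimes X^{Z_0}\subset F(g)^{Z_0}
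$$
has weights at most $d\ell/12+\kappa$. By Lemmas \ref{survive} and \ref{regular}, its
space of invariants has dimension at least $\dim Y$.

Let $p_d(t)$ be the number of $d$-colored partitions of size at most $t$, and put
$t=d\ell^2/24$. Separating the parts equal to $1$ and the parts divisible by $\ell$,
we get
$$
  p_d(t)\leq(t+1)^d\,p_d(t/\ell)\dim Y.
$$
The Hardy--Ramanujan formula gives $\log p_d(t)\sim2\pi\sqrt{dt/6}=2\pi d\ell/12$ and
$\log p_d(t/\ell)=O(\sqrt\ell)$ as $\ell\to\infty$, uniformly for $1\leq d\leq d_0$.
Hence $\log\dim Y\geq(2\pi-o(1))d\ell/12$.
\qed

\subsection{Application to limits of large central charge}

Let $V^i\supset V_{L_i}^{G_i}$, $i=1,2,\dots$, be lattice orbifolds whose central
charges tend to infinity. Put
$$
  b_n=\limsup_{i\to\infty}\dim V^i_n,\qquad
  \gamma=\limsup_{n\to\infty}\frac{\log b_n}{n}.
$$

\begin{lem}\label{tame}
If $\gamma<\infty$, then all $b_n$ are finite and the sequence $(G,\h)$ is tame.
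\end{lem}

\pf
Since $L(-1)$ is injective on $V^i_n$ for $n\geq1$, we have $b_1\leq b_2\leq\cdots$.
So all $b_n$ are finite, and they are bounded by an exponential function of $n$.
The $G$-module $\h$ is self-dual. The Heisenberg modes of degrees $1,\dots,2k$ embed
$\h^{\otimes2k}$ in $(V_L)_{k(2k+1)}$, and those of degrees $1,2,3,4$ embed
$(\Sym^k\h)^{\otimes4}$ in $(V_L)_{10k}$. Therefore $m_k\leq b_{k(2k+1)}$ and
$u_k\leq b_{10k}$ for all large $i$.
\qed

\begin{thm}\label{main}
Every sequence of lattice orbifolds with central charges tending to infinity
satisfies $\gamma\geq2\pi$.
\end{thm}

\pf
Suppose that $\gamma<\beta'<\beta<2\pi$. By Lemma \ref{tame} there is a constant $K$
with $b_n\leq Ke^{\beta'n}$ for all $n$. Choose each $(L_i,G_i)$ as in Proposition
\ref{orbifold}, so that $G_i\subset O(L_i)$. By Lemma \ref{tame}, Theorem \ref{small}
applies to a subsequence and provides a constant $d_0$.
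Fix a large prime $\ell$. Then take $i$ in the subsequence so large that $g$ and $y$
exist and $\dim V^i_n\leq b_n$ for all $n\leq d_0\ell/12+\kappa$.
Proposition \ref{count} gives
$$
  e^{\beta d\ell/12}\leq K\,(d\ell/12+\kappa+1)\,e^{\beta'(d\ell/12+\kappa)}
$$
for some $1\leq d\leq d_0$. Since $K$ and $\kappa$ do not depend on $\ell$, this is
false for large $\ell$.
\qed

The theorem can also be stated without limits.

\begin{cor}
For each $0<\beta<2\pi$ and $K>0$ there are $c_0$ and $n_0$ such that every lattice
orbifold $V$ of central charge at least $c_0$ has $\dim V_n>Ke^{\beta n}$ for some
$n\leq n_0$.
\end{cor}

\pf
Otherwise, for each $i$ there is a lattice orbifold $V^i$ of central charge at least
$i$ with $\dim V^i_n\leq Ke^{\beta n}$ for all $n\leq i$. This sequence has
$\gamma\leq\beta$.
\qed

\begin{cor}
We have $\gamma=\infty$ in each of the following cases.\\
(i) The degrees of the alternating composition factors of the $G_i$ are bounded.\\
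(ii) Each $G_i$ acts faithfully on $L_i$, and the least weight occurring in the
modules $V_{L_i}(g)$, $1\neq g\in G_i$, tends to infinity.
\end{cor}

\pf
If $\gamma<\infty$, then by Lemma \ref{tame} we can apply Theorem \ref{small} to the
images of the $G_i$ in $O(L_i)$. This contradicts (i) at once. In case (ii), fix one
large prime $\ell$. The derivation of \eqref{rho} uses only the elements $g$ and $y$.
So for infinitely many $i$ some $V_{L_i}(g)$ with $g\neq1$ has a vector of weight less
than $d_0\ell/24$, a contradiction.
\qed

\begin{rem}
The symmetric orbifolds of the Leech lattice VOA $V_\Lambda$ are lattice orbifolds,
with $L_i=\Lambda^{\oplus i}$ and $G_i=S_i$; see \cite{EG} and \cite{R} for their
existence. They have $\gamma=2\pi$ by \cite{DMVV} \cite{Ke}. So the constant in
Theorem \ref{main} cannot be improved.
\end{rem}

\end{document}
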